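\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short construction of helical vortex patches]
{A short construction of concentrated helical vortex patches for 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Wan constructed helical vortex patches in an infinite pipe whose cross-sections have diameter of order $\ep$ and which converge to a helix moving by the binormal curvature flow. We give a short proof of their theorem. The moment of inertia is absorbed into a symmetric kernel, and one pointwise inequality for this kernel yields both the location and the sharp size of the vortex core. The decomposition of Green's function behind the construction is derived from a single gradient estimate. We also recover the orbital stability of the maximizers.
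\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega=B_{R^*}(0)\subset\R^2$. An ideal fluid in the pipe $D=\Omega\times\R$, with velocity $\bv$ and pressure $P$, obeys
\begin{equation}\label{euler}
\partial_t\bv+(\bv\cdot\nabla)\bv=-\nabla P,\quad \dv\bv=0\quad\text{in }D,
\qquad \bv\cdot\mathbf n=0\quad\text{on }\partial D.
\end{equation}
We study flows whose vorticity $\bw=\curl\bv$ is supported in a thin helical tube.

\subsection{Binormal curvature flow}
A vortex tube of circulation $d$ and thickness $\ep$ around a curve $\gamma$, parametrized by arclength $s$, is expected to move according to $\partial_\tau\gamma=\frac d{4\pi}\partial_s\gamma\times\partial_{ss}\gamma$ in the time $\tau=t|\ln\ep|$. The vortex filament conjecture asks for Euler flows with this behavior; see \cite{JS}. Fix $k,d>0$ and $r_*\in(0,R^*)$, and put
\[
\ell=\sqrt{k^2+r_*^2},\qquad a_1=\frac{dk}{4\pi\ell^2},\qquad b_1=\frac{dr_*^2}{4\pi\ell^2},\qquad \alpha=\frac{d}{4\pi k\ell}.
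\]
One solution of the binormal flow is the helix
\begin{equation}\label{helix}
\gamma(s,\tau)=\Big(r_*\cos\frac{s+a_1\tau}{\ell},\ -r_*\sin\frac{s+a_1\tau}{\ell},\ \frac{ks-b_1\tau}{\ell}\Big).
\end{equation}
D\'avila, del Pino, Musso and Wei \cite{DDMW} obtained smooth flows in $\R^3$ concentrating on it by a gluing method. Vortex patches in the pipe were found variationally by Cao and Wan \cite{CW}. Their method was later extended to the whole space \cite{CLQW} and to flows with swirl \cite{QW}. Donati, Lacave and Miot \cite{DLM} studied the evolution of general concentrated helical data.

\subsection{2D vorticity equation}
For $x=(x',x_3)\in\R^2\times\R$ and $\rho\in\R$, let
\[
R_\rho=\begin{pmatrix}\cos\rho&\sin\rho\\-\sin\rho&\cos\rho\end{pmatrix},\qquad
H_\rho(x)=(R_\rho x',x_3+k\rho),\qquad \zeta(x)=(x_2,-x_1,k).
\]
The field $\zeta$ generates the screw motions $H_\rho$. A function or vector field invariant under these motions is called helical. Ettinger and Titi \cite{ET} showed that a helical flow with $\bv\cdot\zeta=0$ is described by $\omega=w_3|_{x_3=0}$, which solves
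\begin{equation}\label{vort}
\partial_t\omega+\nabla^\perp\G_{K_H}\omega\cdot\nabla\omega=0\quad\text{in }\Omega,
\qquad K_H(x)=I-\frac{x\otimes x}{k^2+|x|^2}.
\end{equation}
Here $(a,b)^\perp=(b,-a)$, and $\G_K$ is the inverse of $\mathcal L_K=-\dv(K\nabla\,\cdot\,)$ with zero Dirichlet data.

Throughout, $0<\ep<\min\{1,\sqrt{|\Omega|/d}\}$ and $\lambda=\ln(1/\ep)$. Following \cite{CW}, we find rotating solutions of \eqref{vort} by maximizing
\begin{equation}\label{energy}
\E_\ep(\omega)=\frac12\int_\Omega\omega\,\G_{K_H}\omega\,dx-\frac{\alpha\lambda}2\int_\Omega|x|^2\omega\,dx
\end{equation}
over
\[
\mathcal M_\ep=\Big\{\omega\in L^\infty(\Omega):\ 0\le\omega\le\ep^{-2},\ \int_\Omega\omega\,dx=d\Big\}.
\]
The set of maximizers is denoted by $\mathcal S_\ep$.

\subsection{Main results}
The three theorems below are due to Cao and Wan \cite{CW}. Our contribution is a simpler proof, which uses none of their lemmas.

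Let $U\subset\R^2$ be a bounded smooth domain, and let $K$ be a smooth, symmetric, positive definite matrix field on $\overline U$. Write
\[
T_x=K(x)^{-1/2},\qquad \beta(x)=(\det K(x))^{-1/2},\qquad \Gamma(z)=-\frac1{2\pi}\ln|z|,
\]
and
\[
G_0(x,y)=\frac{\beta(x)+\beta(y)}2\,\Gamma\Big(\frac{T_x+T_y}2(x-y)\Big).
\]

\begin{theorem}\label{thmG}
There are $\sigma\in(0,1)$ and a symmetric function $S\in C^{0,\sigma}_{loc}(U\times U)$, bounded above on $U\times U$, such that $G=G_0+S$ satisfies
\[
\G_Kf(x)=\int_UG(x,y)f(y)\,dy\qquad\text{for all }x\in U,\ f\in L^q(U),\ q>2.
\]
\end{theorem}

The main theorem is the following.

\begin{theorem}[Existence]\label{thmE}
Let $k,d>0$ and $r_*\in(0,R^*)$. For every $\ep\in(0,\min\{1,\sqrt{|\Omega|/d}\})$ there is a helical solution $(\bv_\ep,P_\ep)$ of \eqref{euler} whose vorticity $\bw_\ep$ has as its support a topological helical tube that travels and rotates without change of form. For every $\tau$, in the sense of distributions,
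\begin{equation}\label{limit}
\bw_\ep(\cdot,\tau/|\ln\ep|)\to d\,\delta_{\gamma(\tau)}\mathbf t_{\gamma(\tau)}\qquad\text{as }\ep\to0,
\end{equation}
where $\delta_{\gamma(\tau)}$ is arclength measure on the helix \eqref{helix} and $\mathbf t_{\gamma(\tau)}=\partial_s\gamma$. Moreover, at every time:
\begin{enumerate}
\item the third component $\omega_\ep$ of $\bw_\ep$ on $\{x_3=0\}$ has integral $d$ and satisfies
\[
\omega_\ep=\ep^{-2}\,\one_{\{\G_{K_H}\omega_\ep-\frac\alpha2|x|^2\ln\frac1\ep-\mu^\ep>0\}}
\]
with a constant multiplier $\mu^\ep$;
\item $r_1\ep\le\diam(\operatorname{supp}\omega_\ep)\le r_2\ep$, with $r_1,r_2>0$ independent of $\ep$;
\item $\bv_\ep\cdot\mathbf n=0$ on $\partial D$.
\end{enumerate}
\end{theorem}

Here $\bv_\ep$ and $P_\ep$ are continuous and locally $W^{1,p}$ for all $p<\infty$, and the equations hold almost everywhere. By a topological tube we mean that the cross-section is homeomorphic to a closed disc.

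The maximization scheme goes back to Turkington \cite{T}. So does the idea of bounding the core by comparing a logarithmic potential with the Lagrange multiplier; see also \cite{FT} for vortex rings and \cite{De} for lakes. In the helical problem both terms of \eqref{energy} have size $\lambda$, and the multiplier depends on the unknown moment of inertia. In \cite{CW} this is resolved in stages. One locates the innermost point of the core, computes the moment of inertia, locates the outermost point, bounds the diameter by powers $\ep^{a}$ with $a<1$, expands the energy and the multiplier, and finally reaches the order $\ep$.

We avoid these stages by writing $\E_\ep$ as a constant minus a quadratic form with a symmetric kernel. The unknown moment then enters with a favorable sign, and the multiplier never has to be computed. The outcome is that every point $x$ of the core satisfies
\begin{equation}\label{key}
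\lambda\,(|x|-r_*)^2+\int_\Omega\ln_+\frac{|x-y|}{\ep}\,\omega_\ep(y)\,dy\le C,
\end{equation}
where $\ln_+=\max\{\ln,0\}$. The first term locates the core and the second bounds its diameter.

\begin{remark}
Our proof of Theorem \ref{thmG} is the classical parametrix method of E.~E.~Levi. Frozen coefficients, with an error in divergence form, are also used in \cite{CW2} to obtain expansions of all orders, and a different decomposition is given in \cite{DLM}. For Theorem \ref{thmG} it is enough to estimate the first derivatives of $G_0$.
\end{remark}

\begin{theorem}[Orbital stability]\label{thmS}
Let $2\le p<\infty$, and let $\dist_p$ denote distance in $L^p(\Omega)$. For every $\rho>0$ there is $\delta>0$ such that each weak solution $\omega\in L^\infty((0,\infty);L^p(\Omega))$ of \eqref{vort} with $\dist_p(\omega(0),\mathcal S_\ep)<\delta$ satisfies $\dist_p(\omega(t),\mathcal S_\ep)<\rho$ for all $t>0$.
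\end{theorem}

Section 2 proves Theorem \ref{thmG}. Section 3 produces the maximizers, and Section 4 proves \eqref{key} and identifies the shape of the core. Theorems \ref{thmE} and \ref{thmS} are proved in Sections 5 and 6.

\section{Construction of Green's function}

We use three textbook facts from \cite{GT}.
\begin{itemize}
\item[(E1)] For $1<p<\infty$, the map $\G_K:L^p(U)\to W^{2,p}\cap W^{1,p}_0(U)$ is bounded (Theorem 9.15 and Lemma 9.17). On $L^2(U)$ it is compact and self-adjoint.
\item[(E2)] If $F\in L^4(U;\R^2)$ and $g\in C^\infty(\partial U)$, the problem $\mathcal L_Ku=\dv F$, $u|_{\partial U}=g$ has a unique solution in $H^1(U)$. There is $\sigma\in(0,1)$ such that, for all $U'\Subset U$,
\[
\sup_U(\pm u)\le\max_{\partial U}(\pm g)_++C\|F\|_{L^4},\qquad
\|u\|_{C^{0,\sigma}(U')}\le C_{U'}\big(\|u\|_{L^\infty}+\|F\|_{L^4}\big)
\]
(Theorems 8.3, 8.16 and 8.24).
\item[(E3)] The first and second derivatives of a $W^{2,p}_{loc}$ function vanish almost everywhere on each of its level sets (Lemma 7.7, applied twice).
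\end{itemize}

\begin{proof}[Proof of Theorem \ref{thmG}]
Fix $y\in U$ and let $\Gamma_y(x)=\beta(y)\Gamma(T_y(x-y))$. A linear change of variables gives $-\dv(K(y)\nabla\Gamma_y)=\delta_y$. We claim that, uniformly in $x$ and $y$,
\begin{equation}\label{F}
F_y(x):=K(x)\nabla_xG_0(x,y)-K(y)\nabla\Gamma_y(x)=O(1+|\ln r|),\qquad r=|x-y|.
\end{equation}
Put $z=\frac12(T_x+T_y)(x-y)$ and $z_0=T_y(x-y)$. Both $|z|$ and $|z_0|$ are comparable to $r$, while $z-z_0=O(r^2)$ and $D_xz-T_y=O(r)$. Hence
\[
|\nabla\Gamma(z)-\nabla\Gamma(z_0)|=\frac{|z-z_0|}{2\pi|z||z_0|}\le C,
\]
and therefore
\[
\nabla_xG_0=\frac{\nabla\beta(x)}2\,\Gamma(z)+\frac{\beta(x)+\beta(y)}2(D_xz)^t\nabla\Gamma(z)=\nabla\Gamma_y+O(1+|\ln r|).
\]
Since $(K(x)-K(y))\nabla\Gamma_y=O(1)$, this proves \eqref{F}. In particular $\|F_y\|_{L^4}\le C$.

Define $S(\cdot,y)\in H^1(U)$ by
\[
\mathcal L_KS(\cdot,y)=\dv F_y\quad\text{in }U,\qquad S(\cdot,y)=-G_0(\cdot,y)\quad\text{on }\partial U.
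\]
The boundary values are bounded above uniformly in $y\in U$, and bounded below uniformly in $y\in U'\Subset U$. By (E2), $S\le C$ on $U\times U$, and $S(\cdot,y)$ is bounded in $C^{0,\sigma}(U')$ uniformly in $y\in U'$.

Let $q>2$ and $q'=q/(q-1)$. By construction $G(\cdot,y)\in W^{1,q'}_0(U)$ and $\mathcal L_KG(\cdot,y)=\delta_y$. By density we may test this equation with $\G_Kf\in W^{1,q}_0(U)\subset C(\overline U)$, where $f\in L^q(U)$. This gives
\begin{equation}\label{rep}
\G_Kf(y)=\int_UK(x)\nabla_xG(x,y)\cdot\nabla\G_Kf(x)\,dx=\int_UG(x,y)f(x)\,dx.
\end{equation}

By \eqref{rep}, the integral $\int_US(x,y)f(x)\,dx$ is continuous in $y$ for each $f\in C_c^\infty(U)$. Together with the H\"older bound in $x$ and the Arzel\`a--Ascoli theorem, this shows that $S(\cdot,y_n)\to S(\cdot,y)$ locally uniformly whenever $y_n\to y\in U$. So $S$ is continuous on $U\times U$. As $\G_K$ is self-adjoint and $G_0$ is symmetric, \eqref{rep} forces $S(x,y)=S(y,x)$. The H\"older bound therefore holds in both variables, and \eqref{rep} is the required formula.
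\end{proof}

\begin{remark}
The proof applies unchanged when $T_x$ is the triangular Cholesky factor with $T_x^tT_x=K(x)^{-1}$, because $T_x+T_y$ is still uniformly invertible.
\end{remark}

\section{Variational setting: existence and profile of maximizers}

From now on $U=\Omega$ and $K=K_H$, and we write $\G=\G_{K_H}$ and $\mathcal L=\mathcal L_{K_H}$. In this case
\[
\beta(x)=\frac{\sqrt{k^2+|x|^2}}k\ge1,\qquad K_H(x)x=\frac{k^2x}{k^2+|x|^2},\qquad \mathcal L|x|^2=-\frac{4k^4}{(k^2+|x|^2)^2},
\]
and $\G$ commutes with rotations.

\begin{proposition}\label{max}
The set $\mathcal S_\ep$ is not empty. For each $\omega\in\mathcal S_\ep$ there is $\mu\in\R$ such that
\begin{equation}\label{patch}
\omega=\ep^{-2}\one_A,\qquad A=\{\psi>0\},\qquad \psi=\G\omega-\frac{\alpha\lambda}2|x|^2-\mu,\qquad |A|=d\ep^2.
\end{equation}
\end{proposition}

\begin{proof}
The set $\mathcal M_\ep$ is nonempty, convex and weakly compact in $L^2$, and $\E_\ep$ is weakly continuous on it by (E1). So a maximizer $\omega$ exists. The function $\Psi=\G\omega-\frac{\alpha\lambda}2|x|^2$ satisfies
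\begin{equation}\label{Lpsi}
\mathcal L\Psi=\omega+\frac{2\alpha\lambda k^4}{(k^2+|x|^2)^2}>0\quad\text{a.e.}
\end{equation}
By (E3) its level sets are null, so we can choose $\mu$ with $|\{\Psi>\mu\}|=d\ep^2$. Then $\omega'=\ep^{-2}\one_{\{\Psi>\mu\}}$ lies in $\mathcal M_\ep$. Differentiating $\E_\ep$ along the segment from $\omega$ to $\omega'$ gives $\int_\Omega(\omega'-\omega)(\Psi-\mu)\,dx\le0$. The integrand is nonnegative, so $\omega=\omega'$ a.e.
\end{proof}

\section{Asymptotic behavior of maximizers}

In this section $\ep$ is small, $\omega$ is any element of $\mathcal S_\ep$, and $A,\psi$ are as in \eqref{patch}. Constants, and the smallness required of $\ep$, depend only on $k,d,r_*,R^*$. We put $x_*=(r_*,0)$.

\subsection{Location and diameter of the core}

\begin{lemma}\label{height}
We have $\psi\le C$ in $\Omega$.
\end{lemma}

\begin{proof}
By (E1) and the embedding $W^{2,4/3}(\Omega)\subset C^{0,1/2}(\overline\Omega)$,
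\[
[\psi]_{C^{0,1/2}}\le C\big(\|\omega\|_{L^{4/3}}+\lambda\big)\le C\ep^{-1/2}.
\]
For $x\in\Omega$, the set $\Omega\cap B_{2\sqrt d\,\ep}(x)$ contains a disc of area $\pi d\ep^2>|A|$. It therefore contains a point where $\psi\le0$, and so $\psi(x)\le C\ep^{-1/2}\ep^{1/2}$.
\end{proof}

\begin{proposition}\label{core}
Inequality \eqref{key} holds for $\omega$ at every $x\in A$. Consequently,
\[
\sup_{x\in A}\big||x|-r_*\big|\le C\lambda^{-1/2},\qquad \diam A\le C\ep.
\]
\end{proposition}

\begin{proof}
Put $m=\alpha(k^2+\ell^2)$. Since $d/(2\pi k)=2\alpha\ell$, completing a square gives
\[
m+\alpha|x|^2=\frac d{2\pi}\beta(x)+h(x),\qquad h(x):=\alpha\big(\sqrt{k^2+|x|^2}-\ell\big)^2.
\]
On $\Omega$ the function $h$ is comparable to $(|x|-r_*)^2$. Define
\[
N(x,y)=\frac\lambda{2d}\big(2m+\alpha|x|^2+\alpha|y|^2\big)-G(x,y).
\]
Theorem \ref{thmG} shows that, uniformly on $\Omega\times\Omega$,
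\begin{equation}\label{N}
N(x,y)=\frac\lambda{2d}\big(h(x)+h(y)\big)+\frac{\beta(x)+\beta(y)}{4\pi}\ln\frac{|x-y|}\ep-S(x,y)+O(1).
\end{equation}
For every $f\in\mathcal M_\ep$ we have $\iint N(x,y)f(x)f(y)\,dx\,dy=dm\lambda-2\E_\ep(f)$, so $\omega$ minimizes this double integral. Moreover,
\[
V(x):=\int_\Omega N(x,y)\omega(y)\,dy=\text{const}-\psi(x).
\]

\emph{Upper bound for $V$.} Take $f=\ep^{-2}\one_B$, where $B$ is the disc of area $d\ep^2$ centered at $x_*$. On $B\times B$ we have $h\le C\ep^2$, $|x-y|\le C\ep$ and $|S|\le C$, so $N\le C$ there by \eqref{N}. Minimality gives $\int V\omega\,dx\le C$. By Lemma \ref{height}, $V$ oscillates by at most $C$ on $A$. Hence
\begin{equation}\label{V}
V(x)\le C\qquad\text{for every }x\in A.
\end{equation}

\emph{Lower bound for $V$.} Since $h\ge0$, $1\le\beta\le C$ and $S\le C$, formula \eqref{N} implies
\[
N(x,y)\ge\frac\lambda{2d}h(x)+\frac1{2\pi}\ln_+\frac{|x-y|}\ep-C\ln_+\frac\ep{|x-y|}-C.
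\]
Integrate against $\omega(y)\,dy$. The bound $\omega\le\ep^{-2}$ gives
\[
\int_\Omega\ln_+\frac\ep{|x-y|}\,\omega(y)\,dy\le\int_{|z|<1}\ln\frac1{|z|}\,dz=\frac\pi2,
\]
so \eqref{key} follows from \eqref{V}.

The estimate for $|x|-r_*$ is contained in \eqref{key}. For distinct $x,\bar x\in A$ and any $y$, one of $|x-y|$ and $|\bar x-y|$ is at least $|x-\bar x|/2$. Thus
\[
\ln\frac{|x-\bar x|}{2\ep}\le\ln_+\frac{|x-y|}\ep+\ln_+\frac{|\bar x-y|}\ep.
\]
Integrating against $\omega(y)\,dy$ and using \eqref{key}, we obtain $|x-\bar x|\le C\ep$.
\end{proof}

\subsection{Shape of the core}
The next proposition serves only to justify the words ``topological tube''. Its conclusion is stated in a remark in \cite{CW}, with a reference to \cite{T}, and we include Turkington's blow-up argument for completeness. We use the strict Riesz inequality \cite[Theorems 3.7 and 3.9]{LL} in the following form. Among bounded planar sets $O$ of given positive area,
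\[
J(O)=\iint_{O\times O}\Gamma(z-z')\,dz\,dz'
\]
is maximal exactly for discs, up to null sets. (On a large disc, $\Gamma$ differs by a constant from a positive, strictly decreasing radial kernel.)

\begin{proposition}\label{shape}
For small $\ep$, the set $\overline A$ is homeomorphic to a closed disc.
\end{proposition}

\begin{proof}
It suffices to prove this along a subsequence of any sequence of maximizers $\omega_\ep$ with $\ep\to0$. Choose $x_\ep\in A_\ep$ and set
\[
X_\ep(z)=x_\ep+\ep T_{x_\ep}^{-1}z,\qquad u_\ep=\psi_\ep\circ X_\ep,\qquad O_\ep=X_\ep^{-1}(A_\ep).
\]
By Proposition \ref{core}, $x_\ep$ stays away from $\partial\Omega$ and the sets $O_\ep$ lie in a fixed disc. Their area is $d\beta(x_\ep)$. By Theorem \ref{thmG}, for some constants $c_\ep$ and uniformly for bounded $z\ne z'$,
\begin{gather*}
G(X_\ep(z),X_\ep(z'))=\big(\beta(x_\ep)+O(\ep)\big)\Gamma(z-z')+c_\ep+o(1),\\
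\lambda|X_\ep(z)|^2=\lambda|x_\ep|^2+o(1).
\end{gather*}
Let $O_\ep^*$ be the disc centered at $0$ with the same area as $O_\ep$. Insert these expansions into \eqref{patch} and into $\E_\ep(\omega_\ep)\ge\E_\ep(\ep^{-2}\one_{X_\ep(O_\ep^*)})$. We get
\begin{equation}\label{blow}
u_\ep=\Gamma*\one_{O_\ep}+c_\ep'+o(1)\ \text{ locally uniformly},\qquad J(O_\ep)\ge J(O_\ep^*)-o(1).
\end{equation}
The constants $c_\ep'$ are bounded, because $0<u_\ep(0)\le C$ by Lemma \ref{height}.

By \eqref{Lpsi}, $u_\ep$ solves a uniformly elliptic equation whose coefficients are bounded in $C^1$ and whose right side is $\one_{O_\ep}+O(\ep^2\lambda)$. So $u_\ep$ is bounded in $W^{2,4}_{loc}$ by the interior estimate \cite[Theorem 9.11]{GT}. Along a subsequence, $\one_{O_\ep}\rightharpoonup\eta$ in $L^2$ and $u_\ep\to u=\Gamma*\eta+c$ in $C^1_{loc}$. Almost everywhere, $\eta=1$ on $\{u>0\}$ and $\eta=0$ on $\{u<0\}$, while $\eta=-\Delta u=0$ on $\{u=0\}$ by (E3). Thus $\eta=\one_O$ with $O=\{u>0\}$ and $|O|\ge d$. The kernel of $J$ is locally square integrable, so we may pass to the limit in \eqref{blow}. By the strict Riesz inequality, $O$ is a disc up to a null set. Call its center $z_0$.

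In polar coordinates about $z_0$, the function $u$ is therefore radial, with $u(z_0)>0$ and $\partial_ru<0$ for $r>0$. Choose $0<\rho<M$ such that $u>0$ for $r\le\rho$ and every $O_\ep$ lies in $\{r<M/2\}$. For small $\ep$, convergence in $C^1_{loc}$ gives $u_\ep>0$ for $r\le\rho$ and $\partial_ru_\ep<0$ for $\rho\le r\le M$. By the implicit function theorem, $O_\ep=\{r<r_\ep(\theta)\}$ for a positive periodic $C^1$ function $r_\ep$.
\end{proof}

\section{Proof of Theorem \ref{thmE}}

\emph{The cross-section.} Let $\ep_0$ be so small that Section 4 applies for $\ep<\ep_0$. For such $\ep$ take $\omega\in\mathcal S_\ep$, rotated so that $A$ meets the positive $x_1$-axis. Proposition \ref{core} gives
\begin{equation}\label{loc}
\sup_{y\in A}|y-x_*|\le C\lambda^{-1/2}.
\end{equation}

For $\ep\ge\ep_0$ no asymptotic information is needed. A maximizer would serve here as well, except that we do not know its core to be connected. So we let $A$ be the disc of area $d\ep^2$ centered at $0$, and $\omega=\ep^{-2}\one_A$. Then $\G\omega$ is radial, with
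\[
-\frac{k^2r}{k^2+r^2}\,\partial_r\G\omega=\int_0^rs\,\omega(s)\,ds\ge0.
\]
Hence $\G\omega-\frac{\alpha\lambda}2|x|^2$ is strictly decreasing in $r$, and \eqref{patch} holds for a suitable $\mu$.

In both cases $\overline A$ is a closed topological disc. Also $\diam A\ge\ep\sqrt{d/\pi}$, because $|A|=d\ep^2$. The bound $\diam A\le r_2\ep$ follows from Proposition \ref{core} if $\ep<\ep_0$, and from $\diam A\le2R^*$ otherwise.

\emph{The three-dimensional flow.} We write out the reconstruction of \cite{ET} for this solution. For a function $f$ on $\Omega$, let $\tilde f(x)=f(R_{-x_3/k}x')$ be its helical extension, so that $\zeta\cdot\nabla\tilde f=0$. Put $\varphi=\G\omega$ and $c=k\alpha\lambda$, and define
\[
\bv=\frac{k\,\nabla\tilde\varphi\times\zeta}{|\zeta|^2},\qquad
P=-\frac12|\bv|^2-cv_3-\ep^{-2}\tilde\psi_+.
\]
Both are helical, and by (E1) they belong to $W^{1,p}_{loc}(\overline D)$ for all $p<\infty$. The identity $\curl(\zeta/|\zeta|^2)=-2k\zeta/|\zeta|^4$ gives $\dv\bv=0$. On $\partial D$ the vector $\nabla\tilde\varphi$ is normal, so $\bv\cdot\mathbf n=0$.

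Let $\bw=\curl\bv$. Helical symmetry means $(\zeta\cdot\nabla)\bv=(v_2,-v_1,0)$. Using this to expand $\nabla(\bv\cdot\zeta)=0$, we find $\zeta\times\bw=0$. On $\{x_3=0\}$ we have $k\partial_3\tilde\varphi=x_1\partial_2\varphi-x_2\partial_1\varphi$, so $(v_1,v_2)=(K_H\nabla\varphi)^\perp$ there. The planar curl of this field is $\mathcal L\varphi=\omega$. Therefore
\[
\bw=\frac{\tilde\omega}k\,\zeta,\qquad
\bw\times(\bv+ce_3)=\tilde\omega\,\nabla\Big(\tilde\varphi-\frac{\alpha\lambda}2|x'|^2\Big)=\ep^{-2}\nabla\tilde\psi_+,
\]
where the last equality is \eqref{patch}. It follows that
\[
c\,\partial_3\bv+(\bv\cdot\nabla)\bv=\nabla\Big(\frac12|\bv|^2+cv_3\Big)+\bw\times(\bv+ce_3)=-\nabla P.
\]
Thus $(\bv_\ep,P_\ep)(x,t)=(\bv,P)(x+cte_3)$ solves \eqref{euler}.

The support of $\bw_\ep(\cdot,t)$ is the tube $\{H_\rho(y,0)-cte_3:y\in\overline A,\ \rho\in\R\}$. It moves rigidly, and $(y,\rho)$ parametrize it homeomorphically. On $\{x_3=0\}$ the third component of $\bw_\ep$ is $\omega(R_{-\alpha\lambda t}x')$. Since $\G$ commutes with rotations, (1)--(3) hold at every time.

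\emph{Convergence to the helix.} Let $\phi\in C_c(\R^3;\R^3)$. The map $(y,\rho)\mapsto H_\rho(y,0)$ has Jacobian $k$, so
\begin{gather*}
\int_D\bw_\ep(x,\tau/\lambda)\cdot\phi(x)\,dx=\int_\Omega\Theta(y)\omega(y)\,dy,\\
\Theta(y):=\int_\R(\zeta\cdot\phi)\big(H_\rho(y,0)-k\alpha\tau e_3\big)\,d\rho.
\end{gather*}
The function $\Theta$ is continuous and independent of $\ep$. By \eqref{loc}, the integral tends to $d\,\Theta(x_*)$. Finally, $ka_1+b_1=k\alpha\ell$, so with $\rho=(s+a_1\tau)/\ell$ the helix \eqref{helix} satisfies
\[
\gamma(s,\tau)=H_\rho(x_*,0)-k\alpha\tau e_3,\qquad \partial_s\gamma=\zeta(\gamma)/\ell.
\]
Hence $\Theta(x_*)=\int_\R\partial_s\gamma\cdot\phi(\gamma)\,ds$, which proves \eqref{limit}. \qed

\section{Orbital stability}

As in \cite{CW}, we rely on the conservation laws proved by Benvenutti \cite{Ben}. For $2\le p<\infty$, a weak solution of \eqref{vort} in $L^\infty((0,\infty);L^p(\Omega))$ is continuous in time with values in $L^p$, and it preserves its distribution function and both integrals in \eqref{energy}. The argument is Burton's compactness method \cite{B}, but no auxiliary transport equation is needed.

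\begin{proof}[Proof of Theorem \ref{thmS}]
Let $\mathcal P=\{\ep^{-2}\one_A:A\subset\Omega,\ |A|=d\ep^2\}$. By Proposition \ref{max}, $\mathcal S_\ep\subset\mathcal P\subset\mathcal M_\ep$. For $f\in L^p(\Omega)$,
\[
\dist_p(f,\mathcal P)^p=\int_\Omega|f|^p\,dx+\inf_{|A|=d\ep^2}\int_A\big(|f-\ep^{-2}|^p-|f|^p\big)\,dx.
\]
By the bathtub principle \cite[Theorem 1.14]{LL}, the right side depends only on the distribution function of $f$. So the distance to $\mathcal P$ is conserved.

Suppose that there are solutions $\omega_n$ and times $t_n$ with $\dist_p(\omega_n(0),\mathcal S_\ep)\to0$ and $\dist_p(\omega_n(t_n),\mathcal S_\ep)\ge\rho$. Choose $g_n\in\mathcal P$ with $\|g_n-\omega_n(t_n)\|_{L^p}\to0$. The functional $\E_\ep$ is conserved and is Lipschitz on bounded subsets of $L^p$, so $(g_n)$ is a maximizing sequence in $\mathcal M_\ep$. A subsequence converges weakly in $L^p$ to some $g\in\mathcal S_\ep\subset\mathcal P$. All elements of $\mathcal P$ have the same norm, so the convergence is strong by uniform convexity. Then $\omega_n(t_n)\to g$ along this subsequence, a contradiction.
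\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} M. J. Benvenutti, \emph{Nonlinear stability for stationary helical vortices}, NoDEA Nonlinear Differential Equations Appl. 27 (2020).

\bibitem{B} G. R. Burton, \emph{Global nonlinear stability for steady ideal fluid flow in bounded planar domains}, Arch. Ration. Mech. Anal. 176 (2005), 149--163.

\bibitem{CLQW} D. Cao, R. Li, G. Qin and J. Wan, \emph{Existence of helical symmetry vortex patch with small cross-section for the incompressible Euler equations in $\R^3$}, J. Differential Equations 418 (2025), 459--495.

\bibitem{CW} D. Cao and J. Wan, \emph{Structure of Green's function of elliptic equations and helical vortex patches for 3D incompressible Euler equations}, Math. Ann. (2024); arXiv:2209.12237.

\bibitem{CW2} D. Cao and J. Wan, \emph{Expansion of Green's function and regularity of Robin's function for elliptic operators in divergence form}, arXiv:2401.11486.

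\bibitem{DDMW} J. D\'avila, M. del Pino, M. Musso and J. Wei, \emph{Travelling helices and the vortex filament conjecture in the incompressible Euler equations}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 119.

\bibitem{De} J. Dekeyser, \emph{Desingularization of a steady vortex pair in the lake equation}, arXiv:1711.06497.

\bibitem{DLM} M. Donati, C. Lacave and E. Miot, \emph{Dynamics of helical vortex filaments in non viscous incompressible flows}, arXiv:2403.00389.

\bibitem{ET} B. Ettinger and E. S. Titi, \emph{Global existence and uniqueness of weak solutions of three-dimensional Euler equations with helical symmetry in the absence of vorticity stretching}, SIAM J. Math. Anal. 41 (2009), 269--296.

\bibitem{FT} A. Friedman and B. Turkington, \emph{Vortex rings: existence and asymptotic estimates}, Trans. Amer. Math. Soc. 268 (1981), 1--37.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Classics in Mathematics, Springer, Berlin, 2001.

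\bibitem{JS} R. L. Jerrard and C. Seis, \emph{On the vortex filament conjecture for Euler flows}, Arch. Ration. Mech. Anal. 224 (2017), 135--172.

\bibitem{LL} E. H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., Graduate Studies in Mathematics 14, Amer. Math. Soc., Providence, 2001.

\bibitem{QW} G. Qin and J. Wan, \emph{On concentrated vortices of 3D incompressible Euler equations under helical symmetry: with swirl}, arXiv:2412.10725.

\bibitem{T} B. Turkington, \emph{On steady vortex flow in two dimensions. I, II}, Comm. Partial Differential Equations 8 (1983), 999--1030 and 1031--1071.

\end{thebibliography}

\end{document}
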